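# Semiclassical phase-space dynamics of bosons on invariant tori: error bounds and the absence of revivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a semiclassical Green's function for the Wigner distribution of $d$ interacting bosonic modes that includes interference, has no caustics, and comes with a proven error bound. It applies to coherent states centered on a Diophantine invariant torus, whether or not the system is integrable. For occupations of order $N$, its error in expectation values is $O(N^{-1/2}+t/N^2)$, and neither exponent can be improved. We then determine when interference becomes visible. For one anharmonic mode, the truncated Wigner approximation fails at $t\sim N$. For a generic torus with $d\ge2$, its error tends to zero uniformly up to any fixed power of $N$. The first trace of interference is then an echo at time $N^{(3d-1)/(2d)+o(1)}$, of height $N^{-(d-1)/4+o(1)}$. As a case study, we prove that weak hopping removes the revivals of the Bose-Hubbard model on any connected graph as $N\to\infty$.

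## I. Introduction

A highly occupied bosonic mode behaves for a while like a classical field. The truncated Wigner approximation (TWA) exploits this by transporting the initial Wigner distribution along mean-field trajectories [1]. Because it adds probabilities, it explains the collapse of a coherent state but misses the later revival. One would like to restore the missing interference in a controlled way, and to know when it matters.

Mathew and Tiesinga [2] approached both problems with the van Vleck-Gutzwiller propagator. They wrote the Green's function of the Wigner distribution as a sum over pairs of classical paths. The diagonal pairs give the TWA, and the others give the revivals of a Kerr oscillator. Their derivation linearizes the actions, excludes caustics, and has no error estimate. They expected the approximation to hold for all times in generic integrable systems.

Other methods that retain interference include Wigner propagators [3], initial-value representations [4], van Vleck theory for wave packets [5], and many-body extensions of the TWA [6]. Their accuracy at revival times has been tested numerically or on solvable oscillators. Closest to our construction is the combination of Einstein-Brillouin-Keller (EBK) quantization with the TWA announced by Schlagheck *et al.* for the Bose-Hubbard dimer [7]. Wigner functions on quantized tori and Poisson resummation are older ideas, which we also use [8, 9].

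On the breakdown time, Zhao and Wu [10] concluded from an analysis of one degree of freedom that the classical ensemble of a generic integrable system fails at $t\sim N$. It is also understood that revivals with several degrees of freedom call for commensurate time scales [11]. Rigorous results cover operator estimates up to fractional powers of $N$ [12] and time-averaged limits [13]. They also cover revivals of the autocorrelation function in one dimension [14] and, for commensurate time scales, in two [15].

In this paper, we prove three results for motion near an invariant torus. Theorem 1 bounds the error of an interference Green's function far beyond the revival time. Theorem 2 shows that with two or more modes the TWA generically has no polynomial breakdown time. Theorem 3 gives the exponents of the first interference echo. To our knowledge, these pointwise-in-time estimates are new. We do not treat chaotic motion.

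Section II describes the setting, and Sec. III reduces the quantum evolution to lattice sums. The Green's function and the three theorems appear in Sec. IV. We turn to examples in Sec. V and conclude in Sec. VI. The longer proofs are in the appendices.

## II. Phase-space formulation near an invariant torus

We set $\hbar=1/N$ and define quadratures by $\hat x_j+i\hat p_j=\sqrt{2\hbar}\,\hat a_j$, with $j=1,\dots,d$. A point $r=(x,p)$ of order one then describes occupations of order $N$. States evolve with $e^{-it\hat H/\hbar}$, where $\hat H$ is the Weyl quantization of a real, $\hbar$-independent polynomial $H(r)$. We assume that $\hat H$ is self-adjoint and that the classical flow is complete.

An observable has an $\hbar$-independent Weyl symbol $\mathcal O(r)$ that is bounded together with all its derivatives. If $H$ conserves the particle number, polynomials such as the symbol of $\sqrt\hbar\,\hat a_j$ are also allowed. The initial state $\psi_0$ is coherent, with Wigner distribution

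$$
W_0(r)=(\pi\hbar)^{-d}e^{-|r-r_0|^2/\hbar}. \tag{1}
$$

Below, $k$ and $v$ are integer vectors, constants are independent of $\hbar$ and $t$, and $O(\hbar^\infty)$ means $O(\hbar^L)$ for every $L$. An integer $K\ge2$ fixes the longest time considered, $N^K$.

We assume that $r_0$ lies on an analytic invariant Lagrangian torus $\Lambda$. The flow on $\Lambda$ is linear, and its frequency vector satisfies

$$
|k\cdot\omega_0|\ge c|k|^{-a},\qquad k\ne0, \tag{2}
$$

for some $c,a>0$. This includes almost every regular torus of a nondegenerate integrable system, as well as the Kolmogorov-Arnold-Moser (KAM) tori of nonintegrable ones.

Near $\Lambda$ there are smooth canonical coordinates $r=\kappa(\theta,I)$, with $\Lambda=\{I=I_0\}$, in which $H$ takes the Birkhoff normal form [16]

$$
H=F(I)+O(|I-I_0|^\infty). \tag{3}
$$

The $I_j$ are normalized as the actions $\oint p\cdot dx/2\pi$. We write $\omega=\nabla F$, $r_0=\kappa(\theta_0,I_0)$, and $\mathcal O=\sum_k\mathcal O_k(I)e^{ik\cdot\theta}$. With $\mu$ the vector of Maslov indices, the EBK lattice is $\mathcal L=\hbar(\mathbb Z^d+\mu/4)$.

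The long-time behavior of the $k$-th harmonic depends on

$$
\beta_k=\nabla(k\cdot\omega)(I_0),\qquad Q_k=\nabla^2(k\cdot\omega)(I_0). \tag{4}
$$

Some of our results use the following conditions.

- **(G1)** For all $k\neq0$ and $2\le m\le K+1$, the tensor $\nabla^m(k\cdot\omega)(I_0)$ is nonzero.
- **(G2)** No $\beta_k$ with $k\ne0$ is a real multiple of an integer vector.
- **(G3)** The matrix $\nabla^2F(I_0)$ is invertible. Moreover, there is an $a'$ such that, for each $\epsilon>0$, some $c>0$, and all $k,v\neq0$,

$$
|\det Q_k|\ge c|k|^{-a'},\qquad \operatorname{dist}(v,\mathbb R\beta_k)\ge c|k|^{-a'}|v|^{-\frac1{d-1}-\epsilon}. \tag{5}
$$

The last two conditions require $d\ge2$. In that case all three hold for almost every choice of the Taylor coefficients of $F$ (Appendix D).

## III. Quantum evolution as a lattice sum

The initial actions spread over a distance $\sqrt\hbar$, so we put $I=I_0+\sqrt\hbar\,y$. Let $w(y)$ be the normalized, centered Gaussian with covariance $\Sigma_{jl}=\frac12\nabla_rI_j\cdot\nabla_rI_l$, evaluated at $r_0$. Let $\gamma_k=\mathcal O_k(I_0)e^{ik\cdot\theta_0}$, and define

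$$
S_k[g,\Omega](t)=\hbar^{d/2}\sum_{I\in\mathcal L+\hbar k/2}g(y)\,e^{it\Omega(I)}. \tag{6}
$$

We call a family of functions $O_{\mathcal S}(\delta)$ if each $y$-derivative of its $k$-th member is $O(\delta(1+|k|+|y|)^{-L})$ for every $L$. We extend $F$ to a compactly supported smooth function on $\mathbb R^d$.

**Proposition 1.** *There are time-independent amplitudes $g_k$ and real frequencies $\Omega_k$, with $\Omega_0=0$ and*

$$
g_k=\gamma_kw+O_{\mathcal S}(\hbar^{1/2}),\qquad \sup_I|\partial^\alpha(\Omega_k-k\cdot\omega)|\le C_\alpha\hbar^2|k|^3 \tag{7}
$$

*for every multi-index $\alpha$, such that for $0\le t\le N^K$*

$$
\langle\hat{\mathcal O}(t)\rangle=\sum_kS_k[g_k,\Omega_k](t)+O(\hbar^\infty). \tag{8}
$$

The proof is in Appendix A. The frequencies are accurate to order $\hbar^2$ because an expectation value involves only energy differences, and these are taken symmetrically about $I$.

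## IV. Semiclassical approximation of the Green's function

Near $\Lambda$ we define

$$
G_{\rm SC}(r_f,r_i,t)=\sum_{v\in\mathbb Z^d}e^{-2\pi iv\cdot(I_i/\hbar-\mu/4)}\,\delta(I_f-I_i)\,\delta\big(\theta_f-\theta_i-\omega(I_i)t-\pi v\big), \tag{9}
$$

where the last delta function is periodic. With a smooth cutoff $\chi$ equal to one near $I_0$, the corresponding expectation value is

$$
\langle\hat{\mathcal O}(t)\rangle_{\rm SC}=\int dr_f\,dr_i\,\mathcal O(r_f)\,G_{\rm SC}(r_f,r_i,t)\,\chi(I_i)W_0(r_i). \tag{10}
$$

The term $v$ plays the role of the pairs of paths in Ref. [2] whose winding vectors differ by $v$. Unlike that formula, Eq. (9) has no determinant and needs no search for paths with given endpoints. We do not derive one formula from the other. We compare Eq. (9) directly with the quantum evolution.

**Theorem 1.** *(a) For all $t\ge0$,*

$$
\big|\langle\hat{\mathcal O}(t)\rangle-\langle\hat{\mathcal O}(t)\rangle_{\rm SC}\big|\le C\,(N^{-1/2}+t/N^2). \tag{11}
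$$

*(b) Under (G1), the left side tends to zero as $N\to\infty$, uniformly for $0\le t\le N^K$.*

*Proof.* Insert the Fourier series of $\mathcal O$ into Eq. (10). The shift $\pi v$ produces a factor $e^{i\pi k\cdot v}$, and Poisson's formula reads

$$
\sum_ve^{-2\pi iv\cdot(I/\hbar-\mu/4-k/2)}=\hbar^d\sum_{I'\in\mathcal L+\hbar k/2}\delta(I-I'). \tag{12}
$$

Therefore

$$
\langle\hat{\mathcal O}(t)\rangle_{\rm SC}=\sum_kS_k[g_k^{\rm cl},k\cdot\omega],\qquad g_k^{\rm cl}(y)=\hbar^{d/2}\chi(I)\,\mathcal O_k(I)\int d\theta\,W_0\,e^{ik\cdot\theta}. \tag{13}
$$

Put $\theta=\theta_0+\sqrt\hbar\,z$. The exponent of $W_0$ is at most $-c|(z,y)|^2$, and it equals $-|D\kappa\,(z,y)|^2+O(\sqrt\hbar\,|(z,y)|^3)$. The $y$-marginal of the leading Gaussian is $w$. Since $\mathcal O_k$ decays faster than any power of $k$, Taylor's theorem gives $g_k^{\rm cl}=\gamma_kw+O_{\mathcal S}(\hbar^{1/2})$.

By Eq. (7), the $k$-th terms of Eqs. (8) and (13) differ by at most $C(1+|k|)^{-d-1}(\hbar^{1/2}+\hbar^2t)$. Summing over $k$ proves (a) for $t\le N^2$. For later times it holds because both expectation values are bounded.

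For (b), Eq. (11) covers $t\le N^{7/4}$. Beyond that time, each $k\ne0$ term of both sums tends to zero by Lemma 2 of Appendix B. The $k=0$ terms agree to $O(\hbar^{1/2})$, and dominated convergence in $k$ finishes the proof. ∎

Part (b) establishes, for Eq. (9) and on every polynomial time scale, the long-time validity anticipated in Ref. [2]. It concerns the absolute error. Beyond $N^2$ both oscillating parts are small, and we do not claim that they agree in detail.

### A. The truncated Wigner approximation

Consider a trajectory that starts with $|I_i-I_0|\le\hbar^{1/3}$. By Eq. (3), $\dot I=O(|I-I_0|^\infty)$, so the trajectory stays within $O(\hbar^\infty)$ of $(\theta_i+\omega(I_i)t,I_i)$ for $t\le N^K$. The remaining initial conditions have weight $O(\hbar^\infty)$.

Up to this error, the TWA is the $v=0$ term of Eq. (9). Equivalently, it is Eq. (13) with the lattice sums replaced by integrals over $y$.

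To see when the other terms contribute, let $\tau=t/N$ and

$$
\xi_{k,v}=\sqrt N\,(\tau\beta_k-2\pi v),\qquad \sigma_{k,v}=e^{-2\pi iv\cdot(I_0/\hbar-\mu/4-k/2)}.
$$

For bounded $\tau$, Lemma 1 of Appendix B and a Gaussian integration give

$$
\langle\hat{\mathcal O}(t)\rangle=\sum_{k,v}\gamma_k\sigma_{k,v}e^{itk\cdot\omega_0}\,\frac{\exp[-\frac12\xi_{k,v}\cdot(\Sigma^{-1}-i\tau Q_k)^{-1}\xi_{k,v}]}{\det(1-i\tau\Sigma Q_k)^{1/2}}+O(N^{-1/2}). \tag{14}
$$

A revival thus requires the ray $\tau\beta_k$ to pass close to a nonzero point of $2\pi\mathbb Z^d$. In one dimension this is unavoidable when $\beta_k\neq0$. In higher dimensions it is exceptional.

**Theorem 2.** *Let $\mathcal E(t)=|\langle\hat{\mathcal O}(t)\rangle-\langle\hat{\mathcal O}(t)\rangle_{\rm TWA}|$.*

*(a) If $\tau\beta_k=2\pi v$ for some fixed $k$, $\tau>0$, and $v\ne0$, then*

$$
\max_{|t-\tau N|\le N^{1/4}}\mathcal E(t)\ge|\mathcal O_k(I_0)|\,|\det(1-i\tau\Sigma Q_k)|^{-1/2}-o(1).
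$$

*(b) Under (G1) and (G2),*

$$
\lim_{N\to\infty}\ \sup_{0\le t\le N^K}\mathcal E(t)=0 .
$$

Part (a) is the familiar revival condition. Part (b) needs more than the absence of an exact resonance, since the ray comes arbitrarily close to lattice points and many values of $v$ eventually contribute together. Cancellation among them follows from van der Corput's estimates. The proof is in Appendix C.

### B. Ehrenfest times

Theorem 2(b) shows that the Ehrenfest time of the TWA, defined by an error of order one, generically exceeds every power of $N$ when $d\ge2$. Weaker interference effects appear sooner, and we can locate the first of them.

Let $\bar{\mathcal O}=S_0[g_0,0]$ be the stationary part of Eq. (8), and set

$$
X(t)=\langle\hat{\mathcal O}(t)\rangle-\bar{\mathcal O},\qquad t_*=N^{(3d-1)/(2d)}.
$$

**Theorem 3.** *Let $d\ge2$ and assume (G3). For each small $\epsilon>0$ and all large $N$, the following hold.*

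*(a) $X(t)=O(N^{-\infty})$ for $N^{1/2+\epsilon}\le t\le N^{-\epsilon}t_*$.*

*(b) $|X(t)|\le N^{-(d-1)/4+\epsilon}$ for $N^{1/2+\epsilon}\le t\le N^{3/2}$.*

*(c) If $\mathcal O$ is not constant on $\Lambda$, then $|X(t)|\ge N^{-(d-1)/4-\epsilon}$ at some time between $N^{-\epsilon}t_*$ and $N^{\epsilon}t_*$.*

*The TWA is constant up to $O(N^{-\infty})$ throughout the interval in (b).*

The exponents have a simple origin. By time $\tau$, the ray has come within about $\tau^{-1/(d-1)}$ of a lattice point. The matrix $Q_k$ widens each resonance to $\tau/\sqrt N$ and lowers its height to $\tau^{-d/2}$. The two lengths meet at $\tau=t_*/N$. Appendix C turns this argument into a proof.

## V. Case studies

### A. Nonlinear oscillators

For one mode, let $x+ip=\sqrt{2I}\,e^{-i\theta}$, so that $\mu=2$. We take $\hat{\mathcal O}=\sqrt\hbar\,\hat a$ and a coherent amplitude $\alpha$ with $|\alpha|^2=\bar n=NI_0$.

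For the Kerr oscillator $H=I^2/2$, Eq. (14) becomes

$$
\langle\hat a(t)\rangle\approx\alpha\sum_ve^{-i\bar n(\tau-2\pi v)-\bar n(\tau-2\pi v)^2/2}.
$$

For integer $\bar n$, this is the train of Gaussians found in Ref. [2]. The exact and TWA values are, respectively,

$$
\alpha e^{-i\tau}e^{\bar n(e^{-i\tau}-1)}\qquad\text{and}\qquad \frac{\alpha}{(1+i\tau/2)^{2}}\,e^{-i\tau\bar n/(1+i\tau/2)}.
$$

At $\tau=\bar n^{-1/2}$, their ratio is $1-i/(12\sqrt{\bar n})+O(1/\bar n)$, while the terms $v\ne0$ are negligible. The term $N^{-1/2}$ in Eq. (11) is therefore attained.

Next, take the three-body oscillator $H=I^3/3$. The Moyal product $I\star f=If-\frac{\hbar^2}{4}(If''+f')$ gives $\hat H=(\hat I^3+\frac54\hbar^2\hat I)/3$. Hence

$$
(E_{n+1}-E_n)/\hbar=\hbar^2\left[(n+1)^2+\tfrac12\right].
$$

At $t=2\pi N^2$, the exact value of $\langle\hat a\rangle$ is $-\alpha$. In Eq. (13), $I\in\hbar\mathbb Z$ and $\omega=I^2$, so every phase equals one and the result is $+\alpha$ to leading order. Using the bare EBK energies replaces $\frac12$ by $\frac1{12}$, which is also wrong.

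Thus the time scale $N^2$ in Eq. (11) cannot be improved, and Theorem 1(b) fails without a condition such as (G1). EBK quantization alone does not guarantee validity for all times.

### B. The Bose-Hubbard model

Consider a connected graph with $d\ge2$ sites and on-site interaction $U$. We measure the hopping $J$ and inverse times in units of $UN$. Up to a constant and a multiple of the total number, which a rotating frame removes, the Weyl symbol is

$$
H=\frac12\sum_jI_j^2-2J\sum_{\langle jl\rangle}\sqrt{I_jI_l}\,\cos(\theta_j-\theta_l). \tag{15}
$$

**Proposition 2.** *(a) For almost every $\omega_0\in(0,\infty)^d$ there is a $J_0>0$ with the following property. For all but countably many $J\in(0,J_0)$, the KAM torus of frequency $\omega_0$ satisfies (G2), and (G1) for every $K$.*

*(b) Let $d=2$, and let $D$ be a compact set of positive actions with $I_1\ne I_2$. For all small $J>0$, conditions (2) and (G3) hold for almost every torus with $I_0\in D$.*

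The proof is in Appendix D. At $J=0$, every site revives perfectly at $t=2\pi N$. For the values of $J$ in (a), no revival of order one survives the limit $N\to\infty$ at any polynomial time. For the dimer, the first echo occurs at $t=N^{5/4+o(1)}$ and has height $N^{-1/4+o(1)}$.

This is compatible with the revivals seen at moderate $N$, since Eq. (14) damps the first one only by a factor $e^{-cNJ^4}$. Note also that the number fluctuations of a coherent state count as a degree of freedom. A dimer with a fixed particle number has only one, and lies outside Proposition 2.

## VI. Conclusion and outlook

Near a Diophantine torus, the interference missing from the TWA is described by Eq. (9), with an error that remains small for $t\ll N^2$. The single Kerr oscillator turns out to be atypical of many-mode systems. For a generic torus with $d\ge2$, interference first appears at $N^{(3d-1)/(2d)+o(1)}$, and it never produces an error of order one at polynomial times.

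Our constants depend on the torus and on $d$, and we have given no rate of convergence in Theorem 2(b). Uniformity in the number of sites, times beyond all powers of $N$, separatrices, and chaotic motion remain open.

## Appendix A: Proof of Proposition 1

We use three published results.

1. *Quantization of the coordinates* (Theorem 2.4 of Ref. [17]). An analytic, action-preserving canonical map from a neighborhood of $\mathbb T^d\times\{I_0\}$ to one of $\Lambda$ is quantized by a microlocally unitary Fourier integral operator. Conjugation by this operator composes Weyl symbols with the map, up to $O(\hbar^2)$. It acts on Floquet-periodic functions with orthonormal basis $e_I=(2\pi)^{-d/2}e^{iI\cdot\theta/\hbar}$, $I\in\mathcal L$.

2. *Quantum Birkhoff normal form* [16, 18]. Under Eq. (2), further conjugations remove the angle dependence to all orders in $I-I_0$ and $\hbar$. They generate no term of order $\hbar$, because the Moyal and Poisson brackets differ by $O(\hbar^2)$. The result is a microlocally unitary operator $V$ quantizing $\kappa$, with
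$$V^\dagger\hat HV=F_\hbar(\hat I)+\hat R .$$
Here $F_\hbar=F+O(\hbar^2)$ is real and $R=O((|I-I_0|+\hbar)^\infty)$, both with all derivatives. The Weyl symbol of $V^\dagger\hat{\mathcal O}V$ is $\mathcal O^\hbar=\mathcal O\circ\kappa+O(\hbar^2)$.

3. *Covariance of wave packets* [19]. A Fourier integral operator maps a coherent state to a wave packet whose leading profile is transformed by the linearized canonical map. Up to $O(\hbar^\infty)$,
$$V^\dagger\psi_0=\hbar^{-d/4}e^{iI_0\cdot(\theta-\theta_0)/\hbar}\,u\big((\theta-\theta_0)/\sqrt\hbar\big).$$
Up to a constant phase, $u=u_0+O(\hbar^{1/2})$ in every Schwartz seminorm. The Gaussian $u_0$ has Wigner function $\pi^{-d}e^{-|D\kappa\,(z,y)|^2}$.

We extend $F_\hbar$ and $\mathcal O^\hbar$ with compact support in $I$, preserving these estimates. Let $b$ be the unitary Fourier transform of $u$. Then $|b|^2=w+O(\hbar^{1/2})$ in every Schwartz seminorm, and

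$$
\psi_0=\sum_{|I-I_0|\le\hbar^{1/3}}c_I\,Ve_I+O(\hbar^\infty),\qquad c_I=\hbar^{d/4}e^{-iI\cdot\theta_0/\hbar}\,b(y).
$$

A Weyl symbol on $\mathbb T^d\times\mathbb R^d$ has matrix element between $e_{I+\hbar k/2}$ and $e_{I-\hbar k/2}$ equal to its $k$-th Fourier coefficient at $I$. Applying this to $R$ gives $\|(\hat H-F_\hbar(I))Ve_I\|=O(\hbar^\infty)$, uniformly for $|I-I_0|\le\hbar^{1/3}$. There are only polynomially many such $I$. Duhamel's formula therefore yields, for $t\le N^K$,

$$
\psi(t)=\sum_Ic_I\,e^{-itF_\hbar(I)/\hbar}\,Ve_I+O(\hbar^\infty).
$$

The norm $\|\hat{\mathcal O}^\dagger\psi(t)\|$ is uniformly bounded. For polynomial observables, this follows from conservation of the moments of the particle number. Taking the expectation value, and restoring the negligible tails of the sums, gives Eq. (8) with

$$
g_k(y)=e^{ik\cdot\theta_0}\,\overline{b(y+\tfrac12\sqrt\hbar k)}\;b(y-\tfrac12\sqrt\hbar k)\;\mathcal O^\hbar_k(I),
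$$

$$
\Omega_k(I)=\big[F_\hbar(I+\tfrac12\hbar k)-F_\hbar(I-\tfrac12\hbar k)\big]/\hbar .
$$

Taylor's theorem gives Eq. (7). The powers of $|k|$ arising from the shifts in $b$ are absorbed by the rapid decay of $\mathcal O_k^\hbar$. ∎

## Appendix B: Estimates of the lattice sums

Here $S_k=S_k[g_k,\Omega_k]$, where $g_k$ and $\Omega_k$ satisfy Eq. (7). This covers both the quantum and the semiclassical sums. Lemma 1 uses only $g_k=O_{\mathcal S}(1)$.

**Lemma 1.** *For $0\le t\le N^{3/2}$,*

$$
S_k=e^{itk\cdot\omega_0}\sum_v\sigma_{k,v}T_{k,v},\qquad T_{k,v}=\int dy\,\tilde g_k(y)\,e^{i\xi_{k,v}\cdot y+i\tau y\cdot Q_ky/2}, \tag{B1}
$$

*where $\tilde g_k=g_k+O_{\mathcal S}(\hbar^{1/2}\tau)$. Replacing the lattice sum by an integral retains only $v=0$. For every $L$,*

$$
|T_{k,v}|\le C_L(1+|k|)^{-L}\Big(1+\frac{|\xi_{k,v}|}{1+\tau}\Big)^{-L}. \tag{B2}
$$

*If $\tau>0$, $Q_k$ is invertible, and $\tilde g_k(y)=\int d\eta\,\check g_k(\eta)e^{i\eta\cdot y}$, then*

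$$
|T_{k,v}|=\frac{(2\pi/\tau)^{d/2}}{|\det Q_k|^{1/2}}\left|\int d\eta\,\check g_k(\eta)\,e^{-i\eta\cdot Q_k^{-1}(\xi_{k,v}+\eta/2)/\tau}\right|. \tag{B3}
$$

*Proof.* Apply Eq. (12) and expand

$$
t\,\Omega_k(I)=t\,k\cdot\omega_0+\sqrt\hbar\,t\,\beta_k\cdot y+\tfrac12\tau\,y\cdot Q_ky+\varrho_k(y).
$$

Every derivative of $\varrho_k$, including the zeroth, is $O(\hbar^{1/2}\tau|k|^3(1+|y|)^3)$. Since $\hbar^{1/2}\tau\le1$, the choice $\tilde g_k=g_ke^{i\varrho_k}$ gives Eq. (B1).

For Eq. (B2), integrate by parts $L$ times against $e^{i\xi_{k,v}\cdot y}$. Each derivative costs at most $C(1+\tau)(1+|k|)(1+|y|)$. For Eq. (B3), insert the Fourier representation of $\tilde g_k$ and evaluate the Fresnel integral over $y$. ∎

As $v$ varies, the points $\xi_{k,v}/(1+\tau)$ form a lattice of spacing at least $\pi$. The bound (B2) is therefore uniformly summable over $k$ and $v$.

**Lemma 2.** *Assume (G1) and fix $k\ne0$. Then $S_k\to0$ along every sequence with $\hbar\to0$, $\tau\to\infty$, and $t\le N^K$.*

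*Proof.* We use van der Corput's derivative tests [20]. Suppose that $m\ge2$ and that a real function $f$ satisfies $|f^{(m)}|\asymp\lambda$ on an interval of length at most $M$, where $M\ge1$ and $\lambda\le1$. The sum over the integers in that interval obeys

$$
\frac1M\Big|\sum_ne^{if(n)}\Big|\le C\Big(\lambda^{1/(2^m-2)}+M^{-2^{2-m}}\lambda^{-1/(2^m-2)}\Big). \tag{B4}
$$

Replace $g_k$ by $\gamma_kw$ and restrict to $|y|\le R$. The error is uniform in $t$ and vanishes when first $\hbar\to0$ and then $R\to\infty$.

By (G1), for each $2\le m\le K+1$ there is a primitive integer vector $e$ with $(e\cdot\nabla)^m(k\cdot\omega)(I_0)\ne0$. Split the lattice points in the ball into $O(\hbar^{-(d-1)/2})$ lines parallel to $e$. Each line has at most $M\asymp\hbar^{-1/2}$ points.

On each line, $f(n)=t\,\Omega_k(I+\hbar ne)$ has $|f^{(m)}|\asymp\lambda=t\hbar^m$, and $w$ has bounded variation. Summation by parts thus bounds the truncated sum by $C_R$ times the right side of Eq. (B4).

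For $t\le N^{7/4}$, choose $m=2$. The bound is $(t\hbar^2)^{1/2}+\tau^{-1/2}$, which tends to zero.

For later times, choose $m\ge3$ such that $N^{m-5/4}\le t\le N^{m-1/4}$. Then $\hbar^{5/4}\le\lambda\le\hbar^{1/4}$. The two terms of Eq. (B4) are bounded by powers of $\hbar$ with exponents

$$
\frac1{4(2^m-2)}\qquad\text{and}\qquad\frac2{2^m}-\frac5{4(2^m-2)}.
$$

Both are positive for $m\ge3$, and the values $m\le K+1$ cover all $t\le N^K$. ∎

Lower bounds require us to isolate one harmonic. Fix $k$ and a smooth $\rho\ge0$ with support in $[-1,1]$ and unit integral. Define

$$
Y^\sharp(t)=\int ds\,\rho(s)\,Y(t+N^{1/4}s)\,e^{-iN^{1/4}s\,k\cdot\omega_0}.
$$

Then $|Y^\sharp(t)|\le\max_{|t'-t|\le N^{1/4}}|Y(t')|$.

**Lemma 3.** *We have $\sum_{k'\ne k}|S_{k'}^\sharp|=O(\hbar^\infty)$ and $S_k^\sharp=S_k[g_k^\sharp,\Omega_k]$, where $g_k^\sharp=\gamma_kw+O(\hbar^{1/4})$ in every Schwartz seminorm. The same holds with integrals in place of lattice sums.*

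*Proof.* The filter multiplies $g_{k'}$ by $\hat\rho\big(N^{1/4}[\Omega_{k'}(I)-k\cdot\omega_0]\big)$, where $\hat\rho(u)=\int ds\,\rho(s)e^{isu}$ decays rapidly.

For $k'=k$, the argument and its $y$-derivatives are $O(\hbar^{1/4}(1+|y|))$. This gives the form of $g_k^\sharp$.

For $k'\ne k$, terms with $|k'|$ or $|y|$ larger than $\hbar^{-\delta}$ are negligible. For the others, Eq. (2) gives

$$
|\Omega_{k'}(I)-k\cdot\omega_0|\ge c\hbar^{a\delta}-C\hbar^{1/2-2\delta}\ge\hbar^{1/8}
$$

when $\delta$ is small. The multiplier is then $O(\hbar^\infty)$. ∎

## Appendix C: Proofs of Theorems 2 and 3

*Theorem 2(a).* Apply Lemma 3 to the quantum and TWA expectation values at $t=\tau N$, and then use Lemma 1. The resonant $v$ has $\xi_{k,v}=0$, so

$$
T_{k,v}\to\gamma_k\det(1-i\tau\Sigma Q_k)^{-1/2}.
$$

Every other $v'$ has $|\xi_{k,v'}|=2\pi\sqrt N|v-v'|$, and these terms are negligible by Eq. (B2). They include $v'=0$, the only term in the TWA. ∎

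*Theorem 2(b).* It suffices to consider sequences $(\hbar,t)$ along which $\tau$ is bounded or tends to infinity. By dominated convergence, we may treat each $k$ separately. For $k=0$, the quantum and TWA terms both tend to $\gamma_0$. Now let $k\ne0$.

If $\tau$ is bounded, (G2) keeps $\tau\beta_k$ a fixed distance from all nonzero points of $2\pi\mathbb Z^d$. By Eq. (B2), the terms $v\ne0$ sum to $O(\hbar^\infty)$. By Eq. (B1), the $v=0$ term agrees with the TWA to $O(\hbar^{1/2})$.

If $\tau\to\infty$, the quantum term tends to zero by Lemma 2. In the TWA integral, the nonconstant part of the phase is $\sqrt\hbar\,t$ times a function that converges to $\beta_k\cdot y$, with all derivatives, on compact sets. Since $\beta_k\ne0$ and $\sqrt\hbar\,t\to\infty$, integration by parts shows that this term also tends to zero. ∎

*Theorem 3(a) and (b).* Put $\tau_*=t_*/N=\hbar^{-(d-1)/(2d)}$, and fix $\delta>0$ much smaller than $\epsilon$. Call a pair $(k,v)$ with $k\ne0$ *active* if

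$$
|k|\le\hbar^{-\delta}\qquad\text{and}\qquad|\tau\beta_k-2\pi v|\le\hbar^{1/2-\delta}(1+\tau).
$$

By Eq. (B2), all other pairs together contribute $O(\hbar^\infty)$ to $X$.

Since $|\beta_k|\ge c$, no pair with $v=0$ is active for $t\ge N^{1/2+\epsilon}$. This also proves the statement about the TWA.

An active pair with $v\ne0$ has $|v|\le C\hbar^{-\delta}(1+\tau)$. Equation (5), with $\delta$ in place of $\epsilon$, then implies

$$
c\,\hbar^{a'\delta}\big[\hbar^{-\delta}(1+\tau)\big]^{-\frac1{d-1}-\delta}\le\hbar^{1/2-\delta}(1+\tau).
$$

Because $\tau\le\hbar^{-1/2}$, this forces $\tau\ge\hbar^{C\delta}\tau_*$, with $C$ independent of $\delta$. Part (a) follows.

For $\tau\le\hbar^{-1/2}$ there are at most $\hbar^{-C\delta}$ active pairs. By Eqs. (B3) and (5), each contributes at most $C\hbar^{-a'\delta/2}\tau^{-d/2}$. Since $\tau\ge\hbar^{C\delta}\tau_*$ whenever an active pair exists, and $\tau_*^{-d/2}=\hbar^{(d-1)/4}$, part (b) follows. ∎

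*Theorem 3(c).* Choose $k\ne0$ with $\gamma_k\ne0$, and let $R=\hbar^{-\delta}\tau_*$ with $\delta<1/(2d)$. Apply Dirichlet's approximation theorem to the $d-1$ ratios of the components of $\beta_k$ to a nonzero one. It supplies $v\ne0$ and $\tau>0$ with

$$
\tau\asymp|v|\le CR,\qquad|\tau\beta_k-2\pi v|\le CR^{-1/(d-1)}.
$$

Equation (5), with a sufficiently small $\epsilon$, shows that $\tau\ge\tau_*$ for large $N$. Consequently,

$$
|\xi_{k,v}|/\tau\le C\hbar^{-1/2}R^{-1/(d-1)}/\tau_*=C\hbar^{\delta/(d-1)}\to0.
$$

Apply Lemma 3 to $X$ at $t=\tau N$. The product $\hbar^{1/2}\tau$ is bounded by a positive power of $\hbar$. Hence all $v'\ne v$ are negligible, and the amplitude in Eq. (B1) converges to $\gamma_kw$ in Schwartz space. The integral in Eq. (B3) tends to $\gamma_kw(0)\ne0$. Therefore

$$
|X^\sharp(t)|\ge c\,\tau^{-d/2}\ge c'\,\hbar^{(d-1)/4+d\delta/2}.
$$

The same lower bound holds for $|X|$ at some time within $N^{1/4}$ of $t$. Taking $\delta$ small completes the proof. ∎

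## Appendix D: Genericity and the Bose-Hubbard model

*Genericity.* Conditions (G1) and (G2) exclude countably many proper algebraic sets of Taylor coefficients, as does the invertibility of $\nabla^2F(I_0)$.

For Eq. (5), draw the second and third derivatives of $F$ uniformly from a ball. Then $\beta_k/|k|$ and $Q_k/|k|$ are bounded and have bounded densities, uniformly in $k$. The event $\operatorname{dist}(v,\mathbb R\beta_k)<\eta$ has probability $O((\eta/|v|)^{d-1})$, and the event $|\det Q_k|<\eta$ has probability $O(\eta^{1/d})$.

Take for $\eta$ the right sides of Eq. (5), with $a'=d^2+1$. The probabilities are summable over $k$ and $v$, and their sum vanishes as $c\to0$. Hence (G3) holds almost surely.

*Proposition 2(a).* Let $\omega_0$ be Diophantine. Near $I=\omega_0$, two steps of classical averaging involve only finitely many harmonics. They bring Eq. (15) to the form

$$
H=\tfrac12|I|^2+J^2f(I)+O(J^3),
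$$

$$
f=-\sum_{\langle jl\rangle}(\partial_j-\partial_l)\frac{I_jI_l}{I_j-I_l}=\sum_{\langle jl\rangle}\frac{I_j^2+I_l^2}{(I_j-I_l)^2}.
$$

Kolmogorov's theorem [21] states that a Diophantine torus of a nondegenerate analytic integrable system persists, with the same frequency, under small analytic perturbations. The normalizing transformation is analytic in the perturbation parameter, here for $|J|<J_0$. The later Birkhoff steps divide only by the fixed numbers $k\cdot\omega_0$, so every Taylor coefficient of $F$ is analytic on the same interval.

With $\phi_k=k\cdot\nabla f$ and $m\ge2$, we obtain

$$
\beta_k=k+J^2\nabla\phi_k(\omega_0)+O(J^3),\qquad\nabla^m(k\cdot\omega)(I_0)=J^2\nabla^m\phi_k(\omega_0)+O(J^3).
$$

For $k\ne0$, choose an edge with $(k_j,k_l)\ne(0,0)$. Put $s=I_j+I_l$, $z=I_j-I_l$, and $k_\pm=k_j\pm k_l$. This edge contributes

$$
k_+s/z^2-k_-s^2/z^3 \tag{D1}
$$

to $\phi_k$, and the other edges are regular at a generic point of $z=0$. Thus $\phi_k$ is a rational function, homogeneous of degree $-1$, with a pole of order at least two.

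It follows that no $\nabla^m\phi_k$ vanishes identically. Nor is $\nabla\phi_k$ everywhere parallel to $k$, for then $\phi_k$ would be a multiple of $1/(k\cdot I)$, which has only a simple pole. For almost every $\omega_0$, therefore, all $\nabla^m\phi_k(\omega_0)$ and all $k\wedge\nabla\phi_k(\omega_0)$ are nonzero.

Each $\nabla^m(k\cdot\omega)(I_0)$ is then a nonzero analytic function of $J$. So is $\beta_k\wedge v$ for each $v\ne0$: it is nonzero at order $J^0$ if $v$ is not parallel to $k$, and at order $J^2$ otherwise. These countably many functions have countably many zeros in total. ∎

*Proposition 2(b).* The dimer is integrable by number conservation. On a neighborhood of $D$, $F=\frac12|I|^2+J^2f+O(J^3)$ holds with all derivatives. Differentiating Eq. (D1), and writing $q=s/z$, gives

$$
\det Q_k=-16J^4z^{-6}\big(k_+^2-3qk_+k_-+3q^2k_-^2\big)+O(J^5|k|^2).
$$

The quadratic form in parentheses is positive definite, uniformly on $D$. For fixed small $J$, we therefore have $|\det Q_k|\ge c|k|^2$.

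The matrix $Q_k/|k|$ is the Jacobian of $I_0\mapsto\beta_k/|k|$, so this map is a local diffeomorphism, uniformly in $k$. It carries Lebesgue measure on $D$ to a measure with bounded density. The genericity argument above then gives Eq. (5) for almost every $I_0$.

Finally, $\nabla^2F=1+O(J^2)$ is invertible. The frequency map is thus a local diffeomorphism, and Eq. (2) also holds almost everywhere. ∎
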